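\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\F{{\mathcal F}}
\newcommand\D{{\mathbb D}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Notation}{Notation}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}
\begin{center}
{\bf \Large A short proof of the rates of convergence for ideal distances
in the central limit theorem for stationary martingales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip10pt
\begin{center}{\bf Abstract}\end{center}

We give a short and elementary proof of the theorem of Dedecker,
Merlev\`ede and Rio on ideal distances in the central limit theorem for
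stationary martingale differences under projective criteria. The
assumptions and the range of the parameters are unchanged, and the result
takes the form of an inequality valid for every sample size. The proof
needs no coupling, no comparison with minimal distances and no induction.

\section{Introduction and Notations}

Consider a strictly stationary sequence $(X_i)_{i\in{\mathbb Z}}$ of
centered real random variables with variance $\sigma^2$, and its partial
sums $S_n=X_1+\cdots+X_n$. We write $P_U$ for the law of $U$ and $G_v$ for
the centered normal law with variance $v$.

For $r>0$, let $d$ be the integer with $d<r\le d+1$, and let $\Lambda_r$
consist of the functions $f$ of class $C^d$ on ${\mathbb R}$ such that
$|f^{(d)}(x)-f^{(d)}(y)|\le|x-y|^{r-d}$ for all $x,y$. Zolotarev's ideal
distance of order $r$ is
$$
\zeta_r(P_U,P_V)=\sup_{f\in\Lambda_r}\big(\E f(U)-\E f(V)\big)\,.
$$
It is homogeneous: $\zeta_r(P_{cU},P_{cV})=c^r\zeta_r(P_U,P_V)$ for $c>0$.

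For independent variables in ${\mathbb L}^p$ with $p\in\,]2,3]$, Zolotarev
(1976) showed that $\zeta_p(P_{n^{-1/2}S_n},G_{\sigma^2})=O(n^{1-p/2})$.
Dedecker, Merlev\`ede and Rio (2009, Theorem 2.1) obtained this rate for
stationary martingale differences and for every $\zeta_r$ with
$r\in[p-2,p]$, with an extra logarithm when $(r,p)=(1,3)$. They assume two
summability conditions on $\E(S_n^2|\F_0)-n\sigma^2$. We refer to their
paper as DMR, with the numbering of the arXiv version.

Related bounds were later given for vector-valued martingales by Cuny,
Dedecker and Merlev\`ede (2021), and for non-stationary martingales by
Dedecker, Merlev\`ede and Rio (2022). R\"ollin (2018), Guo (2024) and Fang,
Koike and Su (2026) work with the total conditional variance instead of
projective criteria. We know of no other proof of the theorem of DMR under
its original assumptions.

The proof in DMR first treats $r=p$ and $n=2^N$, by a nonlinear induction
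based on a quantile coupling and on Rio's comparison between minimal and
ideal distances. A second dyadic expansion, carried out separately for
three ranges of $(r,p)$, and a second induction then give the general case.
We keep from DMR the use of Lindeberg's method with Gaussian smoothing, the
grouping of the conditional variances into dyadic blocks, and the idea of
feeding a bound on $\zeta_p$ back into the estimate. Three changes shorten
the argument.

First, the blocks are counted backwards from time $n$. A single telescoping
sum then handles every $n$, with no boundary term. Second, the moduli of
continuity of the smoothed test functions are added up before any
expectation is taken. The dependence on $r$ is thereby reduced to one
deterministic inequality. Third, the coupling and Rio's inequality are
replaced by a truncation, controlled by testing $\zeta_p$ on the functions
$(|w|-x)_+^p$. The use of truncated powers to compare a tail with the
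Gaussian tail goes back to Eaton (1974); see also Pinelis (2006). In place
of the two inductions, there remains one inequality of the form
$\kappa\le A+B\kappa^{1-2/p}$.

Section \ref{SectionMart} states the theorem and Section \ref{SectionProof}
proves it. The two lemmas that the proof uses are established in the
Appendix.

\subsection{Preliminary notations}

Let $T$ be an invertible, bimeasurable and measure-preserving map of a
probability space $(\Omega,{\mathcal A},\PP)$. Let $\F_0$ be a
$\sigma$-algebra with $\F_0\subseteq T^{-1}\F_0$, and set
$\F_i=T^{-i}\F_0$ and $X_i=X_0\circ T^i$. We call $(X_i)$ a stationary
sequence of martingale differences if $X_0$ is $\F_0$-measurable and
$\E(X_0|\F_{-1})=0$.

The letter $Y$ stands for a standard normal variable, defined on an
extension of the space and independent of ${\mathcal A}$. Its density is
$\phi$ and its distribution function is $\Phi$. For a random variable $Z$,
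let $Q_Z(u)=\inf\{x\ge0:\PP(|Z|>x)\le u\}$, so that
$Q_Y(u)=\Phi^{-1}(1-u/2)$. We shall need the Hardy--Littlewood inequality
\begin{equation}\label{HL}
\E|UV|\le\int_0^1Q_U(u)Q_V(u)\,du\,,
\end{equation}
which is obtained by integrating
$\PP(|U|>x,|V|>y)\le\PP(|U|>x)\wedge\PP(|V|>y)$ over $x,y>0$.

Throughout, $p\in\,]2,3]$ and $r\in[p-2,p]$. The letter $C$ denotes positive
constants depending only on $(r,p)$, and
$$
\rho_n=n^{(r+2-p)/2}\ \text{ if }(r,p)\ne(1,3),\qquad
\rho_n=1+\log n\ \text{ if }(r,p)=(1,3).
$$

\section{Stationary sequences of martingale differences}\label{SectionMart}

\begin{Notation}
The envelope norm of DMR is
$$
\|Z\|_{1,\Phi,p}=\int_0^1\big(1\vee\Phi^{-1}(1-u/2)\big)^{p-2}Q_Z(u)\,du\,.
$$
Let $Z_k=\E(S_k^2|\F_0)-k\sigma^2$, and
$$
a_n=\sum_{j=1}^n j^{p/2-3}\|Z_j\|_{1,\Phi,p}\,,\qquad
b_n=\sum_{j=1}^n j^{-1-2/p}\|Z_j\|_{p/2}\,.
$$
\end{Notation}

\begin{Theorem}\label{Thmart}
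Let $p\in\,]2,3]$ and $r\in[p-2,p]$. Let $(X_i)_{i\in{\mathbb Z}}$ be a
stationary sequence of martingale differences in ${\mathbb L}^p$, with
variance $\sigma^2$.
\begin{enumerate}
\item If $\sigma=1$, then for every $n\ge1$,
\begin{equation}\label{main}
\zeta_r(P_{S_n},G_n)\le C\rho_n\big(\E|X_0|^p+a_n+b_n^{p/2}\big)\,.
\end{equation}
\item Let $\sigma$ be arbitrary, and suppose that
\begin{equation}\label{cond}
\sum_{n\ge1}\frac{\|Z_n/n\|_{1,\Phi,p}}{n^{2-p/2}}<\infty
\quad\text{and}\quad
\sum_{n\ge1}\frac{\|Z_n/n\|_{p/2}}{n^{2/p}}<\infty\,.
\end{equation}
Then $\zeta_r(P_{n^{-1/2}S_n},G_{\sigma^2})$ is $O(n^{1-p/2})$ if
$(r,p)\ne(1,3)$, and $O(n^{-1/2}\log n)$ if $(r,p)=(1,3)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Item 2 is Theorem 2.1 of DMR. Their Theorems 3.1 and 3.2, on general
stationary sequences, are deduced from it by a martingale approximation,
which we do not revisit.
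\end{Remark}

Let $W_r(\mu,\nu)$ be the infimum of $(\E|U-V|^r)^{1/\max(1,r)}$ over all
couplings $(U,V)$ of $\mu$ and $\nu$. For $r\le1$ one has $W_r=\zeta_r$, by
the Kantorovich--Rubinstein theorem. For $r>1$ one has
$W_r\le c_r\zeta_r^{1/r}$ on the real line, with $c_r$ depending only on $r$
(Rio (2009), Theorem 3.1). These two facts play no part in the proof of
Theorem \ref{Thmart}. As in DMR, they turn it into a statement on minimal
distances.

\begin{Corollary}
Under the assumptions of item 2, if $(r,p)\ne(1,3)$, then
$W_r(P_{n^{-1/2}S_n},G_{\sigma^2})=O(n^{-(p-2)/(2\max(1,r))})$.
\end{Corollary}

\section{Proof of the main result}\label{SectionProof}

Item 2 is trivial if $\sigma=0$. If $\sigma>0$, it follows from item 1
applied to $(X_i/\sigma)$ and from the homogeneity of $\zeta_r$, because
(\ref{cond}) says that $(a_n)$ and $(b_n)$ are bounded. So we assume that
$\sigma=1$, and we put $M=\E|X_0|^p\ge1$.

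By the martingale property, $Z_k=\sum_{i=1}^k\E(X_i^2-1|\F_0)$. Hence $Z_k$
is centered, belongs to ${\mathbb L}^{p/2}$, and, with $Z_0=0$,
\begin{equation}\label{cocycle}
Z_{j+k}=Z_j+\E(Z_k\circ T^j|\F_0)\qquad(j,k\ge0).
\end{equation}

\begin{Notation}
Let $\D=\{1,2,4,8,\ldots\}$. Set $S_i=0$ for $i\le0$, and
$\tilde S_m=X_{1-m}+\cdots+X_0$, with $\tilde S_0=0$. Define
$$
\theta_k=\max_{1\le m\le k}\E\big((\sqrt k+|\tilde S_m|)^{p-2}|Z_k|\big)\,,
$$
which is finite by H\"older's inequality.
\end{Notation}

\subsection{A bound for the ideal distance}

\begin{Proposition}\label{prop}
For every $n\ge1$,
$$
\zeta_r(P_{S_n},G_n)\le C\rho_n
\Big(M+\sum_{k\in\D,\,k<n}\frac{\theta_k}{k}\Big)\,.
$$
\end{Proposition}

\noindent{\bf Proof of Proposition \ref{prop}.}
Let $f\in\Lambda_r$. For $t>0$ and $h\ge0$, set
\begin{equation}\label{defomega}
f_t(x)=\E f(x+\sqrt t\,Y)\,,\qquad
\omega_t(h)=\sup_{|x-y|\le h}|f_t''(x)-f_t''(y)|\,.
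\end{equation}
Lemma \ref{regul} of the Appendix states that $\omega_t(h)$ is nonincreasing
in $t$ and that
\begin{equation}\label{summod}
\sum_{t=1}^n\omega_t(h)\le C\rho_n h^{p-2}\,.
\end{equation}
In particular $f_t''(x)=O(|x|^{p-2})$ at infinity for $t\ge1$, so that all
the expectations below are finite.

We first replace $f$ by $f_1$. If $r\le2$, Taylor's formula gives
$|f_1-f|\le\E|Y|^r\le1$. If $r>2$, we may subtract $f''(0)x^2/2$ from $f$,
since $\E S_n^2=n$. Then $|f''(x)|\le|x|^{r-2}$, and Taylor's formula gives
$|f_1(x)-f(x)|\le|x|^{r-2}+\E|Y|^r$. Moreover $\E|S_n|^{r-2}$ and
$\E|\sqrt n\,Y|^{r-2}$ are at most $n^{(r-2)/2}\le\rho_n$. In both cases,
replacing $f$ by $f_1$ changes $\E f(S_n)-\E f(\sqrt n\,Y)$ by at most
$C\rho_n$.

Since $f_{t+1}(x)=\E f_t(x+Y)$, we have Lindeberg's identity
$$
\E f_1(S_n)-\E f_1(\sqrt n\,Y)
=\sum_{t=1}^n\E\big(f_t(S_{n-t}+X_{n-t+1})-f_t(S_{n-t}+Y)\big)\,.
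$$
Expand $f_t$ to order two at $S_{n-t}$. The remainder for an increment $y$
is at most $y^2\omega_t(|y|)$ in absolute value. By stationarity and
(\ref{summod}), the remainders contribute at most
$$
\E\Big(X_0^2\sum_{t=1}^n\omega_t(|X_0|)+Y^2\sum_{t=1}^n\omega_t(|Y|)\Big)
\le C\rho_nM\,.
$$
The terms of order one have mean zero. With $g_t=f_t''(S_{n-t})$, the terms
of order two add up to
$$
\frac12\sum_{t=1}^n\E\big(g_t(X_{n-t+1}^2-1)\big)
=\frac12\sum_{t=1}^n\E\big(g_t\cdot Z_1\circ T^{n-t}\big)\,.
$$

To bound this sum, define for $k\in\D$
$$
I_k=\sum_{l\ge1}\E\big(g_{lk}\cdot Z_k\circ T^{n-lk}\big)\,.
$$
For $t\ge n$, the variable $g_t=f_t''(0)$ is a constant. As $Z_k$ is
centered, the terms with $lk\ge n$ vanish. Thus the sum to be bounded is
$I_1$, and $I_k=0$ for $k\ge n$. Next, $g_t$ is $\F_{n-t}$-measurable, so by
(\ref{cocycle}) the $l$-th term of $I_{2k}$ equals
$$
\E\big(g_{2lk}\cdot Z_k\circ T^{n-2lk}\big)
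+\E\big(g_{2lk}\cdot Z_k\circ T^{n-(2l-1)k}\big)\,.
$$
Consequently
\begin{equation}\label{teles}
I_k-I_{2k}=\sum_{l\text{ odd},\ lk<n}
\E\big((g_{lk}-g_{lk+k})\cdot Z_k\circ T^{n-lk}\big)\,.
\end{equation}

Consider the term with $lk=t$. Since $Y$ is independent of ${\mathcal A}$,
we may replace $g_{t+k}$ in it by $f_t''(S_{n-t-k}+\sqrt k\,Y)$. Also
$S_{n-t}-S_{n-t-k}=\tilde S_m\circ T^{n-t}$, where $m=\min(k,n-t)$. By
stationarity, this term is therefore at most
$$
\E\big(\omega_{lk}(|\tilde S_m|+\sqrt k\,|Y|)\,|Z_k|\big)
$$
in absolute value. As $l$ varies, $m$ takes at most two values: $k$, and the
remainder of $n$ modulo $k$. For each of them we sum over all $l$ with
$lk<n$ inside the expectation, using
$$
\sum_{l\ge1,\ lk<n}\omega_{lk}(h)\le\frac1k\sum_{t=1}^n\omega_t(h)
\le\frac{C\rho_n}{k}\,h^{p-2}\,.
$$
Integrating in $Y$ by Jensen's inequality (recall that $p-2\le1$), we get
$|I_k-I_{2k}|\le C\rho_n\theta_k/k$. The proposition follows, because
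$I_1=\sum_{k\in\D,\,k<n}(I_k-I_{2k})$. $\square$

\subsection{Proof of Theorem \ref{Thmart}}

Fix $n$, and let
$$
\kappa=1\vee\max_{1\le m\le n}\frac{\zeta_p(P_{S_m},G_m)}{m}\,.
$$
This number is finite by Proposition \ref{prop}. Let $1\le m\le k\le n$ and
$$
w=(\sqrt k+|\tilde S_m|)^{p-2}\le k^{p/2-1}+|\tilde S_m|^{p-2}\,.
$$
Since $\tilde S_m$ has the law of $S_m$, Lemma \ref{trunc} of the Appendix
applies to $W=\tilde S_m/\sqrt m$ with $\delta=\kappa m^{1-p/2}$. Together
with $\|Z\|_1\le\|Z\|_{1,\Phi,p}$, it shows that for every
$Z\in{\mathbb L}^{p/2}$,
\begin{equation}\label{weight}
\E(w|Z|)\le C\big(k^{p/2-1}\|Z\|_{1,\Phi,p}
+(\kappa k)^{1-2/p}\|Z\|_{p/2}\big)\,.
\end{equation}

We now pass from the dyadic indices to all indices by averaging, as is usual
for subadditive sequences (compare DMR and Peligrad and Utev (2005)). Since
$w$ is $\F_0$-measurable, (\ref{cocycle}) gives
$$
\E(w|Z_k|)\le\E(w|Z_j|)+\E(w|Z_{k-j}\circ T^j|)\qquad(1\le j\le k).
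$$
Apply (\ref{weight}) to both terms. Its right-hand side depends only on the
law of $Z$, so averaging over $j$ yields
$$
\frac{\theta_k}{k}\le C\sum_{j=1}^k\Big(k^{p/2-3}\|Z_j\|_{1,\Phi,p}
+\kappa^{1-2/p}\,k^{-1-2/p}\|Z_j\|_{p/2}\Big)\,.
$$
Sum over $k\in\D$ with $k<n$, using
$\sum_{k\in\D,\,k\ge j}k^{-s}\le2j^{-s}$ for $s\ge1$. The result is at most
$C(a_n+\kappa^{1-2/p}b_n)$. By Proposition \ref{prop}, for every $m\le n$
and every $r\in[p-2,p]$,
\begin{equation}\label{self}
\zeta_r(P_{S_m},G_m)\le C\rho_m\big(M+a_n+\kappa^{1-2/p}b_n\big)\,.
\end{equation}

Take $r=p$, for which $\rho_m=m$. Then (\ref{self}) and Young's inequality
give
$$
\kappa\le C\big(M+a_n+\kappa^{1-2/p}b_n\big)
\le\frac\kappa2+C\big(M+a_n+b_n^{p/2}\big)\,.
$$
As $\kappa$ is finite, $\kappa\le C(M+a_n+b_n^{p/2})$. Finally
$\kappa^{1-2/p}b_n\le\kappa+b_n^{p/2}$, so that (\ref{self}) with $m=n$ is
(\ref{main}). $\square$

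\section{Appendix}

\subsection{The smoothed test functions}

The derivative bound (\ref{deriv}) below is standard (see Lemma 6.1 of DMR).
The summation in the case $r=p-2$ is also a computation of DMR, who apply it
separately to each kind of error term.

\begin{Lemma}\label{regul}
Let $f\in\Lambda_r$, and define $f_t$ and $\omega_t$ by (\ref{defomega}).
Then $\omega_t(h)$ is nonincreasing in $t$, and (\ref{summod}) holds for all
$n\ge1$ and $h\ge0$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{regul}.}
The monotonicity follows from $f_{t+s}''(x)=\E f_t''(x+\sqrt s\,Y)$. For an
integer $j\ge r$, write
$$
f_t^{(j)}(x)=(-1)^jt^{-j/2}\int f(x+\sqrt t\,y)\,\phi^{(j)}(y)\,dy\,.
$$
The function $\phi^{(j)}$ is orthogonal to the polynomials of degree less
than $j$. So we may subtract from $f$ its Taylor polynomial of degree $d<j$
at $x$, which leaves a remainder bounded by $|\sqrt t\,y|^r$. Hence
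\begin{equation}\label{deriv}
\|f_t^{(j)}\|_\infty\le t^{(r-j)/2}\int|y|^r|\phi^{(j)}(y)|\,dy\,.
\end{equation}
With $j=3$, this gives $\omega_t(h)\le Ct^{(r-3)/2}h$. If $r\le2$, taking
$j=2$ gives $\omega_t(h)\le Ct^{r/2-1}$. If $r>2$, then
$\omega_t(h)\le h^{r-2}$ by the definition of $\Lambda_r$. Altogether, with
$z=h/\sqrt t$, and since $(r-2)_+\le p-2\le1$,
$$
\omega_t(h)\le Ct^{r/2-1}\min\big(z,z^{(r-2)_+}\big)
\le Ct^{(r-p)/2}h^{p-2}\,.
$$
Summing the last bound over $t\le n$ proves (\ref{summod}) when $r>p-2$ or
$(r,p)=(1,3)$. If $r=p-2<1$, the middle bound decreases in $t$, so that
$$
\sum_{t\ge1}\omega_t(h)
\le C\int_0^\infty t^{r/2-1}\min\Big(\frac h{\sqrt t},1\Big)dt
=C\Big(\frac2r+\frac2{1-r}\Big)h^{p-2}\,.\quad\square
$$

\subsection{A moment inequality}

\begin{Lemma}\label{trunc}
Let $W\in{\mathbb L}^p$ and $\delta>0$ be such that
$\zeta_p(P_W,G_1)\le\delta$. For every $Z\in{\mathbb L}^{p/2}$, whatever its
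dependence on $W$,
$$
\E\big(|W|^{p-2}|Z|\big)\le5\|Z\|_{1,\Phi,p}
+(10\delta)^{1-2/p}\|Z\|_{p/2}\,.
$$
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{trunc}.}
Let $H(x)=\PP(|Y|>x)$. For $x,y\ge0$ we have
$\phi(x+y)\le e^{-y^2/2}\phi(x)$, and hence $H(x+y)\le e^{-y^2/2}H(x)$. It
follows that
$$
\E(|Y|-x)_+^p\le H(x)\int_0^\infty py^{p-1}e^{-y^2/2}dy
=p\sqrt{\pi/2}\;\E|Y|^{p-1}H(x)\le4H(x)\,.
$$
The function $w\mapsto(|w|-x)_+^p$ has second derivative
$p(p-1)(|w|-x)_+^{p-2}$, so it belongs to $6\Lambda_p$. Therefore
\begin{equation}\label{tail}
\E(|W|-x)_+^p\le4H(x)+6\delta\qquad(x\ge0).
\end{equation}

Choose $x_0\ge0$ with $H(x_0)=\delta\wedge1$, and write $|W|=V+R$, where
$V=|W|\wedge x_0$ and $R=(|W|-x_0)_+$. By (\ref{tail}), $\E R^p\le10\delta$.
For $0\le x<x_0$ we have $\delta\le H(x)$, so (\ref{tail}) and Markov's
inequality give
$$
\PP(V>x+4)\le4^{-p}\cdot10H(x)\le H(x)\,.
$$
The bound $\PP(V>x+4)\le H(x)$ is trivial for $x\ge x_0$. Thus
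$Q_V\le4+Q_Y\le5(1\vee Q_Y)$.

To conclude, use $|W|^{p-2}\le V^{p-2}+R^{p-2}$. By (\ref{HL}),
$\E(V^{p-2}|Z|)\le5\|Z\|_{1,\Phi,p}$. By H\"older's inequality,
$\E(R^{p-2}|Z|)\le(10\delta)^{1-2/p}\|Z\|_{p/2}$. $\square$

\end{document}
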